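\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\bd}{\mathbf d}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Aut}{Aut}

\title{Invariance of Open Gromov--Witten Counts\\ by Induction on the Area of a Bubble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Solomon's theorem that the signed count of bordered
pseudoholomorphic curves with boundary on the fixed locus of an anti-symplectic
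involution is invariant, when that locus has dimension $2$ or $3$. The proof covers
every genus, non-orientable surfaces and multiply covered disks of Maslov index zero.
It uses neither virtual techniques nor equivariant transversality.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The main idea}
The counting of pseudoholomorphic curves goes back to Gromov \cite{G}. For closed curves
in a semi-positive manifold, Ruan and Tian \cite{RT} obtained invariants by adding an
inhomogeneous term to the Cauchy--Riemann equation. Their counts are invariant because a
generic path of equations produces no bubbles. For curves with boundary, a generic path
does produce disk bubbles. Nevertheless, Welschinger \cite{W1,W2} found invariant counts
of real rational curves in dimensions four and six. Solomon \cite[Theorem 1.3]{S} then
obtained invariants for all bordered surfaces of fixed conformal type, with no positivity
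assumption.

The mechanism in \cite{S} is that a bubble cancels against its conjugate. The trouble is
that the bubble may be a multiple cover of a disk of Maslov index zero, so that
transversality fails. Solomon deals with this by constructing a Kuranishi structure and
multisections compatible with conjugation.

We argue as follows instead. Let $\Phi$ be the signed number of ends of the
one-dimensional moduli space near a given degeneration, in which bubbles of area $e$ split
off. Choose a cycle $A$, disjoint from the Lagrangian, that is dual to twice the area.
Each nearby curve meets $A$ algebraically $2e$ times in a thin collar of its boundary.
Mark one such point $w$, and add to the equation a small term $\eta$ that lives near $w$,
at the scale of the distance from $w$ to the boundary. The marked moduli space has two
kinds of ends. If $w$ runs to the boundary, the bubble carrying it is perturbed by $\eta$
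and is therefore regular. These ends have a signed count $M(\eta)$. If $w$ stays on the
main component, then less area than $e$ has split off, and these ends cancel by induction.
So
\[
2e\,\Phi=\pm M(\eta).
\]
The left side does not depend on $\eta$, and the right side changes sign when $\eta$ is
replaced by its conjugate. Hence $\Phi=0$.

\subsection{The definition}\label{ssec:def}
Let $(X,\omega)$ be a closed connected symplectic manifold of dimension $2n$, where $n=2$
or $3$. Let $\phi$ be an anti-symplectic involution with fixed locus $L$. If $n=3$, assume
that $L$ is oriented and put $V=TL$. If $n=2$, put $V=TL\oplus\det TL$. In both cases $V$
is oriented of rank $3$, and $w_2(V)=0$ by the Wu relations. So $V$ is trivial, and we fix
a framing. It determines a $Spin$ structure on $L$ if $n=3$ and a $Pin^-$ structure if
$n=2$, and every such structure arises in this way \cite{KT}.

Let $\Sigma$ be a compact connected oriented surface with $m\geq1$ boundary circles. A map
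$(\Sigma,\partial\Sigma)\to(X,L)$ has a class $(d,d_1,\dots,d_m)$ in
$H_2(X,L)\oplus H_1(L)^m$. Its \emph{degree} is this class modulo the changes caused by
replacing a disk attached to a boundary circle with the conjugate disk. The area, the
Maslov index $\mu$ and the numbers $w_1(d_a)$ depend only on the degree. Fix a degree
$\bd$ and nonnegative integers $\bk=(k_1,\dots,k_m)$ and $l$, and put $k=\sum k_a$. As in
\cite{S}, assume that
\begin{gather}
(n-1)(k+2l)=n\chi(\Sigma)+\mu(\bd)-\dim\Aut(\Sigma),\label{eq:dim}\\
k_a\equiv w_1(d_a)+1 \pmod 2\quad\text{if }n=2,\label{eq:par}\\
\text{$\bd$ has no representative coming from $\pi_2(X)$ if $\Sigma=D^2$ and $k=0$.}
\label{eq:sph}
\end{gather}
When \eqref{eq:dim} fails, the invariant is zero by definition. For the annulus, parity
rules out \eqref{eq:dim}. So either $\chi(\Sigma)<0$ or $\Sigma=D^2$.

The \emph{data} for the count are the following.
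\begin{itemize}
\item A complex structure $j$ on $\Sigma$ and an $\omega$-tame $J$ with $\phi^*J=-J$.
\item An \emph{inhomogeneous term} $\nu$, that is, a one-form on $\Sigma$ with values in
vector fields on $X$.
\item Distinct points $p_1,\dots,p_k$ in prescribed components of $L$, of which $k_a$ are
assigned to the $a$th circle.
\item Disjoint \emph{pairs} $\{q_i,\phi(q_i)\}\subset X\setminus L$ for $i=1,\dots,l$. Both
points of a pair are cooriented by the orientation of $X$.
\end{itemize}
A \emph{solution} is a map $u:(\Sigma,\partial\Sigma)\to(X,L)$ of degree $\bd$ satisfying
\[
(du-\nu(u))^{0,1}=0,
\]
together with a boundary marked point $z_i$ sent to each $p_i$ and an interior marked
point sent into each pair. A \emph{stable solution} may also have trees of holomorphic
bubbles, which may carry marked points. The data are \emph{regular} if every stable
solution is free of bubbles and is cut out transversely. For $\chi(\Sigma)<0$, the number
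$N_{\Sigma,\bd,\bk,l}$ is the count of solutions with the signs of Section~\ref{sec:or}.

For the disk, the automorphisms are removed as in \cite[Section 4]{S}. Two interior marked
points are placed at $0$ and at an unknown $r\in(0,1)$, and the term $\nu=\nu_r$ depends
on $r$. The constraints $Y_1,Y_2$ at these two points are taken from among the pairs. If
$l<2$, each missing pair is replaced by a \emph{divisor} $Y'\sqcup\phi Y'$. Here $Y'$ is a
closed oriented $(2n-2)$-manifold mapped to $X\setminus L$, and the second copy is
cooriented so that $\phi$ reverses coorientations. We will see that the count is a linear
function of the dual class $[Y']\in H^2(X,L)$. To obtain $N_{D^2,\bd,k,l}$, one evaluates
this function at $[\omega]/2$ and divides by $\omega(\bd)$, assumed nonzero, once for each
divisor.

Stable solutions on the disk include those with $r=0$ or $r=1$, so we must specify $\nu_r$
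at both ends. Near $r=0$ it has the form $\nu'_r+\theta(z/r)$, where $\nu'_r$ is smooth in
$r\geq0$, $\nu'_0=0$, and $\theta$ is a compactly supported inhomogeneous term on $\C$. At
$r=1$ it extends smoothly, and $\nu_1$ is small in the following sense. The \emph{surplus}
of a stable map that carries $k'$ of the real points and $l'$ of the pairs is
\[
\sigma=\mu-(n-1)(k'+2l').
\]
We call $\nu_1$ \emph{small} if, for each term $s\nu_1$ with $0\leq s\leq1$, every stable
disk of area at most $\omega(\bd)$ that meets $Y_1$ has $\sigma\geq0$. For generic $J$ and
constraints, this holds whenever $\nu_1$ is close to zero (Lemma~\ref{lem:pos}). It always
holds if the Maslov class vanishes.

\begin{thm}[Solomon]\label{thm:inv}
Generic data are regular, and $N_{\Sigma,\bd,\bk,l}$ is the same for all regular data. So,
given the framing of $V$, it is an invariant of $(X,\omega,\phi)$. It is an integer
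whenever no divisor is used.
\end{thm}

\begin{rem}\label{rem:conv}
Our formulation departs from the wording of \cite{S} in three places. First, degrees are
taken modulo conjugation of disks. The proof in \cite{S} needs this too, it is customary
in later work \cite{Ge,Ch}, and the statement is false without it
(Example~\ref{ex:deg}). Second, $\nu_1$ is required to be small when $\Sigma=D^2$. The
statement is false without this as well (Example~\ref{ex:small}). Third, \cite{S} takes
$\theta=0$. Such data are included here, and they are generically regular unless $n=3$ and
$\mu(\bd)=0$. In that case multiple covers can survive at $r=0$, and $\theta$ is the usual
Ruan--Tian term that removes them (Remark~\ref{rem:theta}). When $\chi(\Sigma)<0$, the term
$\nu$ is arbitrary.
\end{rem}

\subsection{The relationship with earlier proofs}
The cancellation of conjugate bubbles is due to Solomon \cite{S} and, for disks with
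orientable boundary condition, to Cho \cite{Cho}. It builds on a sign computed by Fukaya,
Oh, Ohta and Ono \cite{FOOO}. Georgieva \cite{Ge}, Chen \cite{Ch} and Chen--Zinger
\cite{CZ} recast the genus zero argument in terms of real spheres. In particular, \cite{Ch}
expresses the sign through a single integer modulo $4$, as does our Lemma~\ref{lem:sign}.

The geometric proofs in \cite{Cho,Ge,Z} assume a positivity condition that excludes
multiply covered disks of Maslov index zero. Zinger \cite[Section 1]{Z} points out that
such covers also arise along paths in dimension four, and that the geometric arguments
overlook them. Charest and Woodward \cite{CW} describe open invariants of rational
symplectic manifolds by the method of Cieliebak and Mohnke \cite{CM}. That method uses a
Donaldson hypersurface to stabilize every bubble, together with perturbations that are
coherent over all strata.

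The idea of marking an intersection with a divisor in order to perturb a disk comes from
\cite{CM,CW} and from \cite[Section 4]{S}. What we add is the induction on area and the
comparison of $\eta$ with its conjugate. They allow us to mark one point at a time on a
merely smooth cycle. No coherence or symmetry is required of the perturbations, and the
only curves we glue are regular ones with a single node.

\subsection{An overview of the paper}
Section~\ref{sec:or} defines the signs using only framings. Section~\ref{sec:dim} contains
the dimension count, and Section~\ref{sec:conj} computes the sign of conjugation.
Section~\ref{sec:inv} carries out the induction and proves Theorem~\ref{thm:inv}.
Section~\ref{sec:calc} gives the two examples mentioned in Remark~\ref{rem:conv}.
Appendix~\ref{sec:app} states the standard facts that we use on compactness (C),
transversality (T1), (T2) and gluing (G).

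\section{Orienting the linearized operator}\label{sec:or}
Let $(E,F)$ be a complex bundle of rank $\rho$ over $\Sigma$ with a totally real boundary
condition. Write $\ind E$ for the index of a Cauchy--Riemann operator on it, viewed as a
virtual vector space. An orientation of $\ind E$ means an orientation of its determinant
line. The choice of operator is immaterial.

A framing of $F$ orients $\ind E$ by a standard construction \cite[Section 8.1]{FOOO}.
Extend the framing over a collar and pinch a curve parallel to each boundary circle. This
identifies $\ind E$ with the sum of one copy of $\R^\rho$ for each circle and a complex
virtual vector space. We need three consequences.
\begin{itemize}
\item[(O1)] If $\rho=1$, reversing the framing on one circle reverses the orientation.
\item[(O2)] Over the disk, a conjugate-linear isomorphism that covers a reflection and
preserves framings has sign $(-1)^{\mu/2}$. Indeed, it fixes $\R^\rho$, and the complex
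summand has complex dimension $\mu/2$.
\item[(O3)] The sign of the linear gluing isomorphism at a boundary node depends only on
the nodal surface, the rank and the Maslov indices. Indeed, these determine the framed
bundles up to isomorphism.
\end{itemize}

Let $\mathbf D$ be the linearization of the equation and the constraints at a solution.
Then
\[
\ind\mathbf D=W+\ind u^*TX+\sum_i\big(T_{z_i}\partial\Sigma-T_{p_i}L\big),
\]
where $W$ collects the parameters, the positions of the interior marked points and the
negatives of the normal spaces of their constraints. The space $W$ is oriented. If $n=3$,
so are the other terms.

If $n=2$, let $\Lambda=u^*\det_\C TX$, with boundary condition $u^*\det TL$. Let
$\Lambda'=\Lambda(-\sum z_i)$ be the line bundle whose sections are the sections of
$\Lambda$ vanishing at the points $z_i$. Since
$\ind\Lambda=\ind\Lambda'+\sum_i\det T_{p_i}L$, we have
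\begin{equation}\label{eq:ind}
\ind\mathbf D=W+\ind(u^*TX\oplus\Lambda)
+\sum_i\big(T_{z_i}\partial\Sigma-V_{p_i}\big)-\ind\Lambda'.
\end{equation}
The framing of $V$ orients the two middle terms. By \eqref{eq:par}, the boundary condition
$\lambda'$ of $\Lambda'$ is non-orientable on every circle. On each circle choose a point
$b_a$ and an orientation of $\lambda'_{b_a}$. The boundary condition of
$\Lambda''=\Lambda'(-\sum b_a)$ is orientable. Orient it so that it agrees with the chosen
orientation just after $b_a$. This orients
\begin{equation}\label{eq:line}
\ind\Lambda'=\ind\Lambda''+\sum_a\lambda'_{b_a}.
\end{equation}
By (O1), reversing one choice reverses both summands. So the result is independent of the
chosen orientations and, by continuity, of the points $b_a$.

We have now oriented $\ind\mathbf D$. The terms indexed by $i$ have even dimension, so the
labeling of the boundary points plays no role.

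\begin{rem}
Both this rule and the rule of \cite{S} are continuous, natural under isomorphisms of
boundary value problems, and insensitive to the labeling of the boundary points. Both
change sign when the $Spin$ or $Pin^-$ structure is changed on one circle. Bundle pairs
are classified by $\mu$ and the classes $w_1$. So the two rules differ by an overall sign
depending only on $\Sigma,\mu(\bd),\bk$ and $l$.
\end{rem}

\section{Counting dimensions}\label{sec:dim}
Fix a generic path $(j_t,J_t,\bp_t)$, defined for $t$ near $[0,1]$. Here $\bp_t$ is the set
of all the points $p_i,q_i,\phi(q_i)$. Divisors may vary with $t$ by a bordism, and are
always chosen to miss $\bp_t$. The induction will add parameters and marked points, so we
work in the following generality.

\begin{dfn}
A \emph{problem} consists of an oriented manifold $T$ with a submersion $t:T\to\R$,
inhomogeneous terms $\nu_\tau$ for $\tau\in T$, and finitely many \emph{anchored points}.
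These are distinct interior points of $\Sigma$ that depend smoothly on $\tau$, each
constrained to a pair or a divisor. The remaining real points and pairs are carried by
\emph{free} marked points, on which $\nu$ does not depend. We allow $J_t$ to be replaced by
a nearby family $J_{t,z}$, $z\in\Sigma$, which equals $J_t$ on $\partial\Sigma$ but need not
be compatible with $\phi$ elsewhere. The \emph{index} of a problem is the expected
dimension of its space of solutions.
\end{dfn}

Two degenerate problems will occur. For the first, let $x+iy$ be a holomorphic coordinate
on a collar of $\partial\Sigma$, depending smoothly on $t$. Suppose that one anchored point
$w=x+iy$, with constraint $Y$, has its height $y$ among the parameters, and that the rest
of the problem extends to $y=0$. Let $\eta$ be an inhomogeneous term on the closed upper
half-plane $\HH$, supported in $|\zeta|<2$. Transplant it to a term $\eta^w$ on $\Sigma$ by
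$\zeta\mapsto x+y\zeta$. As $y\to0$, the problem with term $\nu+\eta^w$ degenerates to the
\emph{nodal problem}. Its solutions consist of a $\nu$-perturbed map $u$ on $\Sigma$ and an
$\eta$-perturbed disk $v$ on $\HH\cup\{\infty\}$ with
\[
u(x)=v(\infty),\qquad v(i)\in Y.
\]
The free marked points are distributed between the two components.

The second degeneration is the limit $r\to0$ for the disk. It consists of a
$\theta$-perturbed sphere $v$ with $v(0)\in Y_1$ and $v(1)\in Y_2$, and an unperturbed
stable disk attached at $\infty$.

For a simple $J_t$-holomorphic sphere $C$, let $\kappa(C)=1$ if $\phi(C)=C$ and
$\kappa(C)=2$ otherwise. Put
\[
\sigma(C)=\kappa(C)\big(c_1(C)-(n-1)\,|C\cap\bp_t|\big).
\]

\begin{lemma}\label{lem:pos}
\leavevmode
\begin{itemize}
\item[(a)] Every simple $J_t$-holomorphic sphere has $\sigma(C)\geq0$.
\item[(b)] The total surplus of a finite set of nonconstant bubble trees is at least
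$\sum\sigma(C)$. The sum is over the underlying simple spheres, each taken once up to
conjugation.
\item[(c)] Fix an area bound and a compact set $Y\subset X\setminus L$. Within this bound,
(a) persists for all almost complex structures near $J_t$. Moreover, for inhomogeneous
terms near zero, every stable disk meeting $Y$ has $\sigma\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
By (T1), $1+\sigma(C)+\kappa(C)(n-3)\geq0$. This proves (a) for $n=2$. For $n=3$ it gives
$\sigma(C)\geq-1$, so it suffices to show that $\sigma(C)$ is even. This is clear if
$\kappa=2$. If $\kappa=1$, take a generic $\phi$-invariant section of $\det TX$ over $C$.
Its non-real zeros come in pairs, and it has an even number of real zeros because $L$ is
orientable. So $c_1(C)$ is even.

By (a), $c_1(C)\geq0$. A sphere bubble covering $C$ has $\mu\geq2c_1(C)$. A disk bubble
doubles to a cover of a sphere $C$ with $\kappa=1$, so it has $\mu\geq c_1(C)$. Every
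constraint carried by a nonconstant tree meets one of the spheres. This proves (b).

Part (c) follows from (a) and (b) by compactness. For the last assertion, note that a
limiting holomorphic stable disk meets both $L$ and $Y$, so it is nonconstant.
\end{proof}

Below we always work within a fixed area bound, and take $J_{t,z}$ close enough to $J_t$
for (c) to apply.

\begin{lemma}\label{lem:dim}
For generic inhomogeneous terms, solutions are cut out transversely, and the following
hold.
\begin{itemize}
\item[(a)] In a problem of index $I$, the pairs $(\tau,u|_\Sigma)$ arising from stable
solutions with bubbles form a set of dimension at most $I-1$. If $J_{t,z}$ is generic too,
those with a tree at an interior point form a set of dimension at most $I-2$.
\item[(b)] In a nodal problem of index $0$, no stable solution has a component besides $u$
and $v$.
\item[(c)] Along a path of data for the disk, no stable solution has $r=0$.
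\end{itemize}
\end{lemma}

\begin{proof}
The constraints are disjoint from one another, except for divisors, which sit at distinct
anchored points. The interior constraints are disjoint from $L$. So the marked points of a
solution are distinct, (T2) gives transversality, and in (a) every tree is nonconstant.

Let $\Gamma$ be the set of points at which trees are attached. Erase the trees and the
constraints on them. Retain the points of $\Gamma$ and, for each $z\in\Gamma$, one simple
sphere $C_z$ that underlies a component of the tree at $z$ and passes through $u(z)$. By
(T1) and (T2), the dimension of the set of such configurations is at most $I$ plus the
following contributions.
\begin{itemize}
\item Erasing the trees contributes minus their total surplus.
\item Each boundary point of $\Gamma$ contributes $1$, and each interior point contributes
$2$. At an anchored point, this $2$ is the part of the codimension of the erased
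constraint that the surplus does not count.
\item The condition $u(z)\in C_z$ contributes $1-n$ at a boundary point and $2-2n$ at an
interior point.
\item Each distinct sphere $C$ retained contributes $\sigma(C)+\kappa(C)(n-3)$.
\end{itemize}
By Lemma~\ref{lem:pos}, the total is at most
\begin{equation}\label{eq:count}
I+(2-n)\,|\Gamma\cap\partial\Sigma|+(4-2n)\,|\Gamma\setminus\partial\Sigma|
+(n-3)\sum_C\kappa(C).
\end{equation}
No term after the first is positive. One point and one sphere already contribute at most
$(2-n)+(n-3)=-1$. If $J_{t,z}$ is generic, an interior point has a sphere of its own, which
counts with $\kappa=2$. Together they contribute $(4-2n)+2(n-3)=-2$. This proves (a).

In (b) and (c), trees attached to $v$ are counted in the same way. It remains to consider
a tree at the node.

In (b), suppose that a nonconstant tree lies between $u$ and $v$. Drop the condition
$u(x)=v(\infty)$, and retain a sphere through each of these two points. The conditions
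contribute $n+2(1-n)=2-n$, just as a boundary point of $\Gamma$ does in \eqref{eq:count}.
A constant tree at the node amounts to a boundary marked point sitting at $x$, which has
codimension one. In all cases the dimension is negative.

In (c), impose the formal condition $v(\infty)\in L$. By \eqref{eq:dim}, the index is then
$1+2n-4+(3-n)-n=0$. If the tree at $\infty$ is nonconstant, replace this condition by
incidence with one of its spheres. This contributes $n+(2-2n)=2-n$, as before. If the tree
is constant, then by \eqref{eq:sph} it carries a boundary marked point. Erasing that point
and imposing $v(\infty)=p_i$ contributes $(n-1)-n=-1$. Again the dimension is negative.
\end{proof}

\section{The sign of conjugation on a bubble}\label{sec:conj}
Let $c(\zeta)=-\bar\zeta$. This reflection of $\HH$ fixes $i$, $0$ and $\infty$. Let
$\bar\eta$ be the image of $\eta$ under $c\times\phi$. Replace $v$ by $\phi\circ v\circ c$,
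apply $c$ to the marked points on $v$, and leave $u$ alone. This preserves the degree and
the constraints. So it identifies the nodal problem for $\eta$ with the one for
$\bar\eta$, including their stable solutions and their linearizations. We give a regular
nodal solution of index $0$ the sign of the solution obtained from it by gluing.

\begin{lemma}\label{lem:sign}
Conjugation multiplies the sign of a nodal solution by $-(-1)^{\sigma(\sigma-1)/2}$, where
$\sigma$ is the surplus of $v$. In particular, it reverses the sign if $\sigma=0$ or $1$.
\end{lemma}

\begin{proof}
Suppose that $v$ has Maslov index $\mu$ and carries $k'$ real points and $l'$ pairs. By (G)
and (O3), we may compute on the nodal curve, one summand of $\ind\mathbf D$ at a time.

Each boundary marked point on $v$ contributes $-1$. A free interior point contributes $-1$
for its position and $(-1)^n$ for its constraint. The anchored point at $i$ contributes
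only through its constraint, namely $-1$ for a divisor and $(-1)^n$ for a pair. In either
case the marked points together contribute $-(-1)^{k'+(n-1)l'}$.

If $n=3$, the bundle $v^*TX$ contributes $(-1)^{\mu/2}$ by (O2). The product is
$-(-1)^{\sigma/2}$. As $\sigma$ is even, this is the claim.

If $n=2$, the bundle $v^*TX\oplus\Lambda$ in \eqref{eq:ind} has Maslov index $2\mu$, so it
contributes $(-1)^\mu$. On the bubble, $\Lambda'$ has Maslov index $h=\mu-k'$. We use
\eqref{eq:line}, and we are free to place the point $b_a$ of the nodal circle. If $h$ is
even, put it on $\Sigma$. Then (O2) gives $(-1)^{h/2}$. If $h$ is odd, put it at
$0\in\partial\HH$. Since $c$ exchanges the two sides of $0$, we must reverse the
orientation of $\lambda'_{b_a}$ in order to preserve that of the boundary condition of
$\Lambda''$. Then (O2) gives $-(-1)^{(h-1)/2}$. In both cases $\Lambda'$ contributes
$(-1)^{h(h+1)/2}$. Finally, $h=\sigma+2l'$, so modulo $2$,
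\[
k'+l'+\mu+\frac{h(h+1)}2\equiv l'+\frac{h(h-1)}2\equiv\frac{\sigma(\sigma-1)}2.\qedhere
\]
\end{proof}

\section{Proof of invariance}\label{sec:inv}
Embed $X$ in a Euclidean space, and let $H$ be the Hilbert space of $L^2$ maps from
$\Sigma$ to that space. We say that a stable solution \emph{lies over} the point
$(\tau,u|_\Sigma)\in T\times H$. This point varies continuously under Gromov convergence.

\begin{dfn}
Consider a problem of index $1$. Let $\OO\subset T\times H$ be an open set whose projection
to $T$ is relatively compact. We call $\OO$ \emph{admissible} if every stable solution over
$\partial\OO$ is free of bubbles and is cut out transversely, and if $\partial\OO$ is there
a smooth hypersurface across which the curve of solutions passes transversely. The
\emph{flux} $\Phi(\OO)$ is the number of times this oriented curve leaves $\OO$ minus the
number of times it enters.
\end{dfn}

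By compactness and the implicit function theorem, the flux is finite, and small
perturbations of the problem preserve both admissibility and flux.

\begin{prop}\label{prop:flux}
Every admissible set has flux zero.
\end{prop}

\begin{proof}
Approximate $\omega$ by an anti-invariant form with rational class in $H^2(X,L)$, and
rescale. We obtain an anti-invariant symplectic form $\Omega$ that tames every $J_t$ and
has integral class in $H^2(X,L)$. The \emph{defect} of a stable solution is the
$\Omega$-area of its bubbles, $\Omega(\bd)-\Omega(u|_\Sigma)$. It is a nonnegative integer,
and it cannot drop in a limit.

We induct, for all problems at once, on the largest defect $e$ that occurs over
$\overline\OO$. A small perturbation does not increase $e$, so we may assume that $J_{t,z}$
and $\nu$ are generic. If $e=0$, the solutions over $\overline\OO$ form a compact oriented
one-manifold, and $\Phi(\OO)$ is the signed count of its boundary. So assume that $e>0$.

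\medskip\noindent\emph{Step 1: localization.}
By Lemma~\ref{lem:dim}(a), the stable solutions with bubbles lie over a countable subset
of $\overline\OO$, and their trees are attached only at boundary points. The other
solutions form a one-manifold. So, by Sard's theorem, almost every small sphere with a given
center cuts $\OO$ into two admissible sets, whose fluxes add up to $\Phi(\OO)$. By
compactness, it therefore suffices to prove the following. If a stable solution lies over
$(\tau_0,u_0)\in\overline\OO$, then this point is the center of a ball $B$ such that every
admissible $\OO'\subset B\cap\OO$ has flux zero. If the defect at $(\tau_0,u_0)$ is less
than $e$, the same is true over a small ball, and the inductive hypothesis applies. So
assume that it equals $e$.

\medskip\noindent\emph{Step 2: marking the bubble.}
Let $A'\subset X\setminus L$ be a closed cooriented submanifold dual to $[\Omega]$. For
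example, take the zero set of a generic section of the corresponding line bundle that
equals $1$ near $L$. The divisor $A=A'\sqcup\phi A'$ is dual to $2[\Omega]$. Since $A$
misses $L$, there is a thin collar $U=\{0\leq y\leq y_0\}$ of $\partial\Sigma$ with
$u_0(U)\cap A=\emptyset$. We take it to be away from the anchored points for $\tau$ near
$\tau_0$.

Let $B$ be small. There are no interior trees over $(\tau_0,u_0)$. So, by compactness, every
stable solution over $\overline B$ is free of bubbles outside $\{y<y_0\}$ and is uniformly
close to $u_0$ there. If its defect is $e$, then $u|_\Sigma$ is uniformly close to $u_0$
everywhere, because a sequence of such maps converging to $u_0$ loses no area. Thus the
stable solutions over $\overline B$ have the following properties.
\begin{itemize}
\item[(i)] They do not meet $A$ along $y=y_0$.
\item[(ii)] Those without bubbles have intersection number $2\Omega(\bd)-2\Omega(u_0)=2e$
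with $A$ inside $U$.
\item[(iii)] Those of defect $e$ satisfy $u|_\Sigma(U)\cap A=\emptyset$.
\end{itemize}

Let $\OO'\subset B\cap\OO$ be admissible. Move $A'$ slightly, so that $A$ is transverse to
the finitely many solutions over $\partial\OO'$. Form the \emph{marked problem}: add a
parameter $w=x+iy$ in the collar, regard $w$ as an anchored point with constraint $A$, and
use the term $\nu+\eta^w$. This problem again has index $1$. Choose $\eta$ small and
generic, and adjust $\nu$ slightly, keeping it independent of $w$, so that
Lemma~\ref{lem:dim}(b) applies at $y=0$. Let $M(\eta)$ be the signed count of nodal
solutions over $\OO'$.

As these perturbations tend to zero, stable solutions of the marked and nodal problems
subconverge to stable solutions of the original problem with an extra point mapped to $A$.
So, if the perturbations are small, (i) excludes solutions with $y=y_0$. For the same
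reason, the solutions over $\partial\OO'$ are small deformations of those for $\eta=0$.
They have $y$ bounded away from zero, and by (ii) their signed count is $2e\,\Phi(\OO')$.
By (G), the set $\OO^+=\OO'\times\{\epsilon<y<y_0\}$ is admissible for small $\epsilon$,
and
\begin{equation}\label{eq:flux}
\Phi(\OO^+)=2e\,\Phi(\OO')\pm M(\eta),
\end{equation}
where the sign does not depend on $\eta$.

\medskip\noindent\emph{Step 3: the defect has dropped.}
Make a further small generic perturbation of the marked problem. By
Lemma~\ref{lem:dim}(a), no tree is then attached at $w$. So every stable solution over
$\overline{\OO^+}$ satisfies $u|_\Sigma(w)\in A$.

Suppose that such solutions of defect at least $e$ exist however small all our
perturbations are. Pass to a limit, which is a stable solution of the original problem
over $\overline{\OO'}$. Its defect is at most $e$. So the defect equals $e$, and the maps
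$u|_\Sigma$ lose no area. They therefore converge uniformly, and their limit meets $A$
inside $U$. This contradicts (iii). Hence, for small perturbations, all defects over
$\overline{\OO^+}$ are less than $e$. By induction, $\Phi(\OO^+)=0$.

\medskip\noindent\emph{Step 4: conjugation.}
Let $(u,v)$ be a nodal solution counted by $M(\eta)$. Since $\eta$ is small and $v$ meets
$A$, Lemma~\ref{lem:pos}(c) gives $\sigma(v)\geq0$. On the other hand, $(\tau,u)$, with the
marked points that remain on $\Sigma$, solves a generic problem of index $1-\sigma(v)$. So
$\sigma(v)\leq1$. By Lemma~\ref{lem:sign}, $M(\bar\eta)=-M(\eta)$. Steps 2 and 3 apply
equally to $\bar\eta$. Adding the two instances of \eqref{eq:flux} gives
$4e\,\Phi(\OO')=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
The arguments of Section~\ref{sec:dim} apply also without the parameter $t$, all dimensions
being lower by one. They show that generic data are regular, provided that we exclude $r=1$
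for the disk. Fixing $r=1$ lowers the index to $-1$. The marked point at $1$ then lies on a
nonconstant tree, and its attaching point contributes $2$ instead of $1$ in the proof of
Lemma~\ref{lem:dim}. The resulting dimension is at most $-1$.

Now let $N_0$ and $N_1$ be the counts for two regular data. Small perturbations preserve
regularity and the count. So we may assume that the data are the ends of a generic path.

Suppose that $\chi(\Sigma)<0$. The path is a problem of index $1$, and the admissible set
$(0,1)\times H$ has flux $\pm(N_1-N_0)$. By Proposition~\ref{prop:flux}, $N_0=N_1$.

Suppose that $\Sigma=D^2$. Smallness is an open condition by compactness. By
Lemma~\ref{lem:pos}, the term $\nu_1=0$ is small at every time. So we may scale $\nu_1$
down to zero near each end of the path, and then perturb, to obtain a generic path along
which $\nu_1$ stays small. This is a problem of index $1$ with parameters $(t,r)$. By
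Lemma~\ref{lem:dim}(c), it has no stable solutions near $r=0$.

Near $r=1$, write $w=r=e^{-y}$ and add a small generic term $\eta^w$, cut off away from
$y=0$. This does not change $N_0$ or $N_1$. By Lemma~\ref{lem:dim}(b) and (G), the set
$\{0<t<1,\ \epsilon<r<e^{-\epsilon}\}\times H$ is admissible for small $\epsilon$. So
Proposition~\ref{prop:flux} gives
\begin{equation}\label{eq:disk}
N_1-N_0=\pm M(\eta),
\end{equation}
and the same identity holds for $\bar\eta$. A nodal solution has $\sigma(v)\geq0$ by
Lemma~\ref{lem:pos}(c). Since $v$ has positive area and $\nu_1$ is small, it also has
$\sigma(u)\geq0$. By \eqref{eq:dim}, $\sigma(u)+\sigma(v)=3-n\leq1$. So
$M(\bar\eta)=-M(\eta)$ by Lemma~\ref{lem:sign}, and $N_0=N_1$.

It remains to show that the count is linear in the class of a divisor. It is additive under
disjoint union, and we have just shown that it depends only on the bordism class of
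$Y'\to X\setminus L$. In dimensions $2$ and $4$, oriented bordism maps onto homology, with
kernel generated by constant maps \cite{CF}. A constant map contributes zero, because a
transverse solution cannot pass through its image. This proves linearity.
\end{proof}

\begin{rem}\label{rem:theta}
If $\mu(\bd)>0$, generic data with $\theta=0$ are already regular. Indeed, a stable
solution at $r=0$ is then a holomorphic stable disk of surplus $3-n$, and for generic data
each underlying sphere has $\sigma(C)\geq\kappa(C)(3-n)$. So equality holds in
Lemma~\ref{lem:pos}(b). If $n=2$, this leaves room for only one sphere, which is real. If
$n=3$, the spheres and their conjugates are rigid and share no constraint, so they are
generically disjoint. Again there is only one, and it is real. As $c_1(C)>0$, equality also
excludes multiple covers and sphere bubbles. The colliding marked points then put a point
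of $Y_1\cap Y_2$ on the rigid curve $C$, which generically does not happen.

By \eqref{eq:dim}, the only other case is $n=3$ and $\mu(\bd)=0$. There, half of a rigid
real sphere with a full copy of that sphere attached can persist at $r=0$ if $\theta=0$.
\end{rem}

\section{Calculations}\label{sec:calc}
The following examples justify the first two conventions of Remark~\ref{rem:conv}. They are
not used in the proof.

\begin{ex}\label{ex:deg}
Let $(X,L)=(\C P^1\times\C P^1,\R P^1\times\R P^1)$, with $k=3$ and $l=0$. Consider disks
that map with degree one onto the upper hemisphere of each factor. One such disk passes
through three generic real points if their cyclic orders in the two factors agree, and none
does otherwise. So the count in a single class of $H_2(X,L)$ is not invariant.
\end{ex}

\begin{ex}\label{ex:small}
Let $(X,L)=(\C P^2,\R P^2)$ with the standard $J$, and take $\mu=3$, $k=2$, $l=0$. Work in
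an affine chart centered at $p_1$. Let $f:(D^2,\partial D^2)\to(\C^2,\R^2)$ be a very small
map that is holomorphic near the boundary, embeds the boundary, and has $f(0)\notin\R^2$.
Put $\nu_r=tr\,\bar\partial f$ near $p_1$, cut off outside a fixed ball that misses $p_2$
and $Y_1$. At $r=1$, the maps of degree zero through $p_2$ are constant, and those through
$p_1$ are $u=t(f-f(z_1))$. As $(t,z_1)$ varies, the points $u(0)$ sweep out a cone. Add to
$Y_1$ a small two-sphere that crosses the cone once, together with its conjugate. This does
not change the class of $Y_1$.

The proof of \eqref{eq:disk} did not use smallness. Average that identity over $\eta$ and
$\bar\eta$. By Lemma~\ref{lem:sign}, only nodal solutions with $\sigma(v)=2$ remain. For
these, $u$ is the map at the crossing, and $v$ is close to one half of the line through
$p_2$ and $u(1)$. Each half contributes $\pm Y_2\cdot\bd\neq0$, and the two signs agree by
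Lemma~\ref{lem:sign}. So $N_0\neq N_1$. The cause is that the node is pinned at $1$. The
same effect produces the correction terms in \cite{Ch}.
\end{ex}

\appendix
\section{Analytic background}\label{sec:app}
We state the standard results used above. A set has \emph{dimension at most} $d$ if it is
covered by countably many smooth images of manifolds of dimension at most $d$.

\medskip\noindent\textbf{(C) Compactness} \cite{G,RT,MS,Liu}.
A sequence of stable solutions with bounded area and convergent data has a subsequence
converging to a stable solution of the same degree. This includes the degenerations $y\to0$
and $r\to0$. On $\Sigma$, the convergence is locally uniform away from the points where new
nonconstant components form, and it is uniform if there are none. Every nonconstant sphere
bubble, and the double of every nonconstant disk bubble, covers a simple sphere.

\medskip\noindent\textbf{(T1) Simple spheres} \cite[Chapters 3 and 6]{MS}, \cite{W1,Z}.
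For a generic path $(J_t,\bp_t)$, consider the tuples $(t,C_1,\dots,C_s)$ of simple
spheres, no two equal or conjugate, with given values of $\sigma$ and $\kappa$. They form a
set of dimension at most
\[
1+\sum_i\big(\sigma(C_i)+\kappa(C_i)(n-3)\big).
\]
Marking a point of $C_i$ adds at most $2$, and marking a point of $C_i\cap L$ adds at most
$1$. For generic $J_{t,z}$, spheres sitting over distinct interior points $z$ obey the same
count with $\kappa=2$, the positions $z$ being additional parameters. These statements
follow from the Sard--Smale theorem, because each sphere has an injective point outside $L$
and outside the other spheres and their conjugates, near which $J$ can be varied freely.

\medskip\noindent\textbf{(T2) Perturbed components} \cite{RT,Z}.
Let the inhomogeneous term vary over a nonempty open subset of each perturbed component.
Then the universal space of perturbed maps with distinct marked points is a Banach manifold.
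The map recording the parameters, the marked points and their images in $X$ or $L$ is a
submersion. So, for generic terms, its restriction is transverse to any given countable
family of smooth maps.

\medskip\noindent\textbf{(G) Gluing at a regular node}
\cite[Section 6]{RT}, \cite[Sections 7.1 and 8.3]{FOOO}, \cite{FOOO2},
\cite[Sections 9 and 11]{Se}.
Consider a nodal problem of index $0$ over an open set with relatively compact range of
parameters. Suppose that every stable solution over the closure lies over the open set,
consists only of $u$ and $v$, and has surjective linearization. Then, for small
$\epsilon$, the stable solutions with $y=\epsilon$ over the closure lie over the open set,
are free of bubbles and are cut out transversely. Gluing puts them in bijection with the
nodal solutions. The linear gluing isomorphism matches the canonical orientations of the
determinant lines of the two invertible linearizations.

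\end{document}
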